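\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{\bfseries Infinite linear patterns in dense sets\\ and equations in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a new obstruction to infinite sumset configurations in sets of positive density. To a finite family of linear forms that avoids the known obstructions we attach a system of equations in a free group. If the system has a solution, then a shift of every set of positive density contains the values of the forms on an infinite set. If it has no solution in some finite quotient of the free group, then this fails. As a consequence, for a finite set $C\subset\N$ containing $1$, the density finite sums theorem holds with coefficients in $C$ if and only if the elements of $C$ are powers of a single integer. The positive result rests on the construction of self-similar extensions of ergodic flows.
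\end{abstract}

\tableofcontents

\section{Introduction}

In 1975, Szemer\'edi \cite{Sz} showed that a set $A\subset\N$ of positive upper Banach density, $d^*(A)>0$, contains arithmetic progressions of every length. Half a century later, Kra, Moreira, Richter and Robertson \cite{KMRR} obtained a density counterpart of Hindman's theorem \cite{Hi}: for each $k$, some shift of such a set contains all sums of at most $k$ distinct elements of an infinite set.

The natural way to merge these results is to give coefficients to the summands. We determine when this is possible, and the answer depends on the multiplicative structure of the coefficients.

\begin{theorem}\label{thm:digits}
Let $C\subset\N$ be finite with $1\in C$. The following are equivalent.
\begin{enumerate}
\item For every $A\subset\N$ with $d^*(A)>0$ and every $k\in\N$, there are $t\in\N$ and an infinite set $B\subset\N$ such that
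\[
\{b_1+c_2b_2+\dots+c_rb_r : 1\le r\le k,\ c_i\in C,\ b_1>\dots>b_r\text{ in }B\}\subset A-t.
\]
\item There is $m\in\N$ with $C\subset\{1,m,m^2,\dots\}$.
\end{enumerate}
\end{theorem}

The case $C=\{1\}$ is the theorem of \cite{KMRR}. The statement remains true for $C=\{1,2\}$ and becomes false for $C=\{1,2,3\}$. Two forms in three variables are enough to see the reason for the failure.

\begin{theorem}\label{thm:example}
For every $\eps>0$ there is $A\subset\N$ of lower density at least $\frac12-\eps$ such that, for every infinite $B\subset\N$, no shift of $A$ contains
\[
\{b_1+b_2+4b_3,\ \ b_1+2b_2+3b_3 : b_1>b_2>b_3\text{ in }B\}.
\]
\end{theorem}

Both theorems come from a result about arbitrary linear patterns. A \emph{form} is a non-empty tuple $w=(c_1,\dots,c_r)$ of non-zero integers. We write $\bar w=c_1+\dots+c_r$ and
\[
w(B)=\{c_1b_1+\dots+c_rb_r : b_1>\dots>b_r\text{ in }B\}.
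\]
A \emph{pattern} is a finite non-empty set $\cP$ of forms. It is \emph{density regular} if for every $A\subset\N$ with $d^*(A)>0$ there are $t\in\N$ and an infinite $B\subset\N$ with $w(B)\subset A-t$ for all $w\in\cP$.

Two obstructions to density regularity were known, one caused by growth and the other modelled on an example of Straus (see \cite[Sections 2.1 and 3.3]{survey} and \cite{He}). They force all forms of $\cP$ to have the same first coefficient $c_1>0$, and all partial sums $n_i=c_1+\dots+c_i$ to be non-zero. We call a pattern with these two properties \emph{admissible}.

The \emph{ratios} of a form in an admissible pattern are the numbers $d_i=n_{i+1}/n_i$ for $1\le i<r$. Let $R\subset\Q^\times\setminus\{1\}$ be the set of all ratios occurring in $\cP$. Let $F$ be the free group with one generator for each $d\in R$, and let $\varphi\colon F\to\Q^\times$ send that generator to $d$. Given elements $(x_d)_{d\in R}$ of a group, put
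\[
x_w=x_{d_1}x_{d_2}\cdots x_{d_{r-1}},
\]
and consider the equations
\begin{equation}\label{eq:system}
x_w=x_{w'}\qquad\text{for all }w,w'\in\cP\text{ with }\bar w=\bar w'.
\end{equation}
We say that $\cP$ is \emph{solvable} if \eqref{eq:system} has a solution with $x_d\in\varphi^{-1}(d)$ for all $d$. We say that $\cP$ is \emph{locally solvable} if, for every normal subgroup $N\le F$ of finite index, there are $x_d\in\varphi^{-1}(d)$ satisfying \eqref{eq:system} modulo $N$.

To check solvability one may use any free group with a homomorphism to $\Q^\times$. Indeed, the subgroup generated by a solution is free, so its map to $\Q^\times$ lifts through $\varphi$.

\begin{theorem}\label{thm:main}
Let $\cP$ be an admissible pattern.
\begin{enumerate}
\item[(a)] If $\cP$ is solvable, then it is density regular.
\item[(b)] If $\cP$ is density regular, then it is locally solvable.
\end{enumerate}
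\end{theorem}

For the pattern of Theorem \ref{thm:example}, the system is $x_2x_3=x_3x_2$. For $\{b_1,\ b_1-2b_2+2b_3\}$ it is $x_{-1}^2=1$, which has no admissible value of $x_{-1}$ in $F/N=\Z/4\Z$, so this pattern is not density regular either. If the forms of $\cP$ have distinct sums, there are no equations and (a) applies. This covers every admissible pattern in at most two variables.

The problem of describing the density regular patterns was raised, for two variables, in \cite[Section 3.3]{survey}. The form $(1,1)$ was treated in \cite{BBt} and the forms $(m,\ell)$ with $m,\ell\in\N$ by Kousek \cite{Ko}. The forms $(1,\dots,1)$ were treated in \cite{KMRR}, then in uniform sets by Hern\'andez and Radi\'c \cite{HR}, and in abelian groups in \cite{AJS}.

The closest earlier work is that of Hern\'andez \cite{He}. As we understand it, its main theorem asserts that every admissible pattern is density regular. Theorem \ref{thm:example} shows that this assertion needs a further hypothesis, and Theorem \ref{thm:main}(a) proves it, by a different method, under such a hypothesis. We use no result from \cite{He}.

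Theorem \ref{thm:main} leaves undecided any pattern that is locally solvable without being solvable. We do not know whether such patterns exist. For general equations over free groups the two notions differ \cite{CK}.

\subsection{The role of self-similarity}

Following \cite{BBt,KMRR}, we encode $A$ by a point $a$ in a dynamical system and look for a sequence $(b_n)$ along which iterated limits such as $\lim_m\lim_n T^{c_2b_m}T^{c_1b_n}a$ fall in a given open set. In \cite{KMRR,HR} these limit points are chosen in a pronilfactor and then lifted independently. This is too coarse for general forms, because the same ratio can occur in several places.

Here is an informal explanation. Suppose that the system is a two-point extension of a group rotation and that $a$ lies over $0$. Suppose also that multiplication by $2$ and by $3$ lift to continuous maps with $S_dT=T^dS_d$. If $x=\lim T^{b_n}a$, then $\lim T^{b_n}x$ and $\lim T^{2b_n}x$ equal $S_2x$ and $S_3x$ up to the involution of the fibres. The two forms of Theorem \ref{thm:example} then lead to $S_2S_3x$ and $S_3S_2x$, up to the same power of the involution. If the commutator of $S_2$ and $S_3$ is the involution, these points lie on different sheets.

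Measurable lifts of this kind exist because orbit relations of amenable groups are hyperfinite \cite{OW} and therefore have trivial second cohomology \cite{FM}. Their discontinuities can be handled by deleting a small set in the manner of Straus. Section \ref{sec:obstruction} carries this out by an elementary construction that uses none of these results.

For the positive direction we create such symmetries on purpose. In Theorem \ref{thm:dilation} we show that every ergodic flow has an ergodic extension with self-similarities of prescribed ratios, all fixing a point of the pronilfactor above a prescribed one. These maps need not commute, which is why a free group appears. We obtain all the limit points by applying them to one typical point. The use of multiple recurrence in that step is taken from \cite{KMRR}. The combinatorial statements are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

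\subsection{Flows and pronilfactors}

We work with flows so that time can be rescaled by any ratio. A \emph{flow} $(Y,\nu,T)$ is a measurable, measure preserving action $(T^t)_{t\in\R}$ on a standard probability space. Identities between maps are understood to hold almost everywhere for each $t$. For an ergodic flow and a bounded real function $f$, the Host--Kra seminorms are
\[
\norm f_{U^1}=\Big|\int f\,d\nu\Big|,\qquad
\norm f_{U^{m+1}}^{2^{m+1}}=\lim_{H\to\infty}\frac1H\int_0^H\norm{f\cdot T^hf}_{U^m}^{2^m}\,dh.
\]
They are non-decreasing in $m$.

Fix $s\in\N$. A \emph{nilflow} is the action of a one-parameter subgroup on an $s$-step nilmanifold, and a \emph{pronilflow} is an inverse limit of a sequence of nilflows. We use the following known results.

\begin{enumerate}
\item[(N1)] Every ergodic flow $Y$ has a largest factor $\pi\colon Y\to Z(Y)$ that is a pronilflow, and $\E(f\mid Z(Y))=0$ if and only if $\norm f_{U^{s+1}}=0$. See \cite{HK05}, and \cite{Zi,Po} for flows.
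\item[(N2)] Pronilflows are distal. For an action of $\R^n$ by translations on a nilmanifold, or an inverse limit of such actions, every orbit closure is minimal and uniquely ergodic. Orbit closures in pronilflows are pronilflows. See \cite{HKbook,BLM}.
\item[(N3)] A factor map between ergodic pronilflows agrees almost everywhere with a continuous surjection. This is \cite[Theorem A.1]{HKM}, applied to an ergodic element of the flow.
\end{enumerate}

We always regard $Z(Y)$ as a compact minimal flow. By (N1) and (N3), a factor map $Y\to Y'$ induces a continuous surjection $Z(Y)\to Z(Y')$. The seminorms of a function do not change when it is lifted to an extension, so (N1) also gives
\begin{equation}\label{eq:relind}
\E(f\mid Z(Y))=\E(f\mid Z(Y'))\qquad\text{for }f\in L^\infty(Y').
\end{equation}
In particular $Z(\varprojlim Y_n)=\varprojlim Z(Y_n)$.

\begin{lemma}[Multiple recurrence]\label{lem:sz}
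Let $(Y,\nu,T)$ be a flow, $\nu(U)>0$ and $r_1,\dots,r_m\in\Q$. Then $\psi(h)=\nu(\bigcap_iT^{-r_ih}U)$ satisfies $\liminf_N\frac1N\int_0^N\psi(h)\,dh>0$.
\end{lemma}

\begin{proof}
Furstenberg's theorem \cite{Fu} gives $\liminf_N\frac1N\sum_{n\le N}\psi(n\tau)>0$ for each $\tau\in[1,2]$. Now apply Fatou's lemma and the bound $\sum_{n\le N}\int_1^2\psi(n\tau)\,d\tau\le2\int_0^{2N}\psi(h)\,dh$.
\end{proof}

\subsection{The correspondence principle}

The next statement is a version for flows of Furstenberg's correspondence principle, combined with the argument of \cite[Proposition 6.1]{HK09}.

\begin{proposition}\label{prop:corr}
Let $d^*(A)>0$ and $0<\eps<\frac12$. There are a continuous flow $T$ on a compact metric space $X$, an ergodic measure $\mu$, an open set $E$ with $\mu(E)>0$, a point $a\in X$ and intervals $\Psi_N\subset[N,\infty)$ of length $N$ such that
\begin{itemize}
\item $\pi\colon X\to Z(X)$ is continuous and equivariant everywhere,
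\item $\frac1N\int_{\Psi_N}\delta_{T^ta}\,dt\to\mu$, and
\item $T^ta\in E$ if and only if $\operatorname{dist}(t,A)<\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X_0$ be the suspension of the shift on $\{0,1\}^\Z$. Put $a_0=(1_A,0)$ and $E_0=\{T^\tau(x,0):x(0)=1,\ |\tau|<\eps\}$. Average the orbit of $a_0$ over long intervals tending to infinity on which $A$ has positive density, and take an ergodic component of a limit. This gives an ergodic measure $\mu_0$ on the $\omega$-limit set of $a_0$ with $\mu_0(E_0)>0$.

Let $X=X_0\times Z(X_0)$ and $E=E_0\times Z(X_0)$, and let $\mu$ be the measure on the graph of the factor map. Choose a $\mu$-generic point $(x,z)$ and times $t_n\to\infty$ with $T^{t_n}a_0\to x$. Since $Z(X_0)$ is distal, the pointwise limit of the maps $T^{t_n}$ along a non-principal ultrafilter is a bijection of $Z(X_0)$. Let $e$ be the preimage of $z$ and put $a=(a_0,e)$. Then $(x,z)$ lies in the $\omega$-limit set of $a$. We take for $\Psi_N$ an interval on which the orbit of $a$ stays within $1/N$ of the first $N$ units of the orbit of $(x,z)$.
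\end{proof}

\section{Self-similar extensions of flows}\label{sec:dilation}

\begin{definition}
A \emph{pointed flow} is an ergodic flow $Y$ with a marked point $e_Y\in Z(Y)$. A \emph{morphism} $Y\to Y'$ is a factor map whose induced map sends $e_Y$ to $e_{Y'}$. For $\lambda\neq0$, let $Y^{[\lambda]}$ be the flow $(T^{\lambda t})_{t\in\R}$ on the same space, with the same marked point. A \emph{dilation of ratio $\lambda$} is an invertible morphism $S\colon Y\to Y^{[\lambda]}$.
\end{definition}

Thus a dilation satisfies $ST^t=T^{\lambda t}S$, and the homeomorphism that it induces on $Z(Y)$ sends $T^te_Y$ to $T^{\lambda t}e_Y$. Dilations form a group on which the ratio is multiplicative.

\begin{lemma}[Amalgamation]\label{lem:amalgam}
Given morphisms $\alpha_i\colon Y_i\to Y_0$ for $i=1,2$, there are a pointed flow $Y$ and morphisms $\iota_i\colon Y\to Y_i$ with $\alpha_1\iota_1=\alpha_2\iota_2$.
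\end{lemma}

\begin{proof}
Let $W$ be the orbit closure of $(e_{Y_1},e_{Y_2})$ in $Z(Y_1)\times Z(Y_2)$. By (N2) it is a uniquely ergodic pronilflow. Sample $(z_1,z_2)$ from its invariant measure. The two coordinates have the same image $z_0\in Z(Y_0)$, because the marked points do.

Next sample $y_0\in Y_0$ from the conditional measure over $z_0$. By \eqref{eq:relind}, the pair $(y_0,z_i)$ has the law of $(\alpha_i(y),\pi(y))$ for a random $y\in Y_i$. We may therefore sample $y_i\in Y_i$ conditionally on $\alpha_i(y_i)=y_0$ and $\pi(y_i)=z_i$, independently for $i=1,2$.

The law of $(y_1,y_2)$ is a joining for which $\alpha_1(y_1)=\alpha_2(y_2)$ and $(\pi(y_1),\pi(y_2))\in W$ almost surely. Almost every ergodic component is a joining with the same two properties. Let $Y$ be such a component, and let $\iota_1,\iota_2$ be the coordinate maps. Then $W$ is a factor of $Y$, so by (N1) and (N3) it is a continuous image of $Z(Y)$. Choose $e_Y$ above $(e_{Y_1},e_{Y_2})$.
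\end{proof}

\begin{theorem}\label{thm:dilation}
Let $X$ be a pointed flow, $F$ a finitely generated free group and $\varphi\colon F\to\R^\times$ a homomorphism. There are a pointed flow $Y$, a morphism $\xi\colon Y\to X$ and an action $(S_g)_{g\in F}$ on $Y$ such that each $S_g$ is a dilation of ratio $\varphi(g)$.
\end{theorem}

\begin{proof}
As $F$ is free, it suffices to find one dilation for each generator. We use a back-and-forth argument. A \emph{partial dilation} of ratio $\lambda$ on a pointed flow $Y$ is a pair of morphisms $\alpha\colon Y\to W$ and $\beta\colon Y\to W^{[\lambda]}$. It defines a measure preserving isomorphism $\alpha^{-1}(U)\mapsto\beta^{-1}(U)$ between two invariant $\sigma$-algebras of $Y$, and it pulls back to every pointed extension of $Y$. It can be enlarged in two ways.

First, apply Lemma \ref{lem:amalgam} to $\beta\colon Y\to W^{[\lambda]}$ and $\alpha\colon Y^{[\lambda]}\to W^{[\lambda]}$. We get morphisms $\iota\colon Y'\to Y$ and $\beta'\colon Y'\to Y^{[\lambda]}$ with $\alpha\beta'=\beta\iota$. The partial dilation $(\iota,\beta')$ of $Y'$ extends the given one, and its domain is the whole $\sigma$-algebra of $Y$.

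Second, apply the lemma to $\alpha\colon Y\to W$ and $\beta\colon Y^{[1/\lambda]}\to W$. We get $\iota\colon Y'\to Y$ and $\alpha'\colon Y'\to Y^{[1/\lambda]}$ with $\beta\alpha'=\alpha\iota$. The partial dilation $(\alpha',\iota)$ extends the given one, and its range is the whole $\sigma$-algebra of $Y$.

Start from $Y_0=X$, with $W$ a point for every generator. Build $Y_0\leftarrow Y_1\leftarrow\cdots$ by applying both steps to every generator infinitely often. The inverse limit $Y$ is ergodic, and it is pointed by $(e_{Y_n})_n\in\varprojlim Z(Y_n)$. For each generator, the partial isomorphisms extend to an automorphism of the measure algebra of $Y$. This gives an invertible map $S$ with $ST^t=T^{\lambda t}S$. By the first step, the composition of $S$ with $Y\to Y_n$ is a morphism to $Y_n^{[\lambda]}$ for infinitely many $n$. Hence $S$ fixes the marked point.
\end{proof}

\section{Planar joinings}\label{sec:planar}

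\subsection{Uniqueness}

\begin{definition}
Let $Y_0,\dots,Y_m$ be pointed flows with $1\le m\le s+1$. Let $L_0,\dots,L_m\colon\R^2\to\R$ be pairwise linearly independent linear maps. A \emph{planar joining} of type $(L_0,\dots,L_m)$ is a probability measure on $\prod_iY_i$ such that
\begin{itemize}
\item its marginals are the given measures on the $Y_i$,
\item it is invariant under $T^{L_0(p)}\times\dots\times T^{L_m(p)}$ for all $p\in\R^2$, and
\item its image in $\prod_iZ(Y_i)$ is supported on the closure of $\{(T^{L_i(p)}e_{Y_i})_i:p\in\R^2\}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:unique}
There is at most one planar joining of a given type.
\end{proposition}

\begin{proof}
The first two conditions imply the usual bound
\begin{equation}\label{eq:gvn}
\Big|\int f_0\otimes\dots\otimes f_m\,d\theta\Big|\le\norm{f_0}_{U^m}
\end{equation}
for real functions bounded by $1$. To see this, choose $p\in\ker L_m$ with $L_0(p)=1$. If $m=1$, averaging along $\R p$ shows that the integral is $\int f_0\int f_1$. If $m>1$, the last factor is invariant along $\R p$. By the Cauchy--Schwarz inequality and the mean ergodic theorem, the square of the left side of \eqref{eq:gvn} is then at most
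\[
\lim_{H\to\infty}\frac1H\int_0^H\int\bigotimes_{i<m}\big(f_i\cdot T^{hL_i(p)}f_i\big)\,d\theta\,dh.
\]
By induction and H\"older's inequality, this is at most $\norm{f_0}_{U^m}^2$.

The same bound holds for every coordinate. By (N1), each $f_i$ can be replaced by $\E(f_i\mid Z(Y_i))$ without changing the integral. So $\theta$ is determined by its image in $\prod_iZ(Y_i)$. That image is an invariant measure on an orbit closure, and is unique by (N2).
\end{proof}

\subsection{Construction of the limit points}

For a pattern $\cP$, let $\cV$ be the set of non-empty initial segments of its forms. We write $vc$ for the tuple $v$, possibly empty, followed by the integer $c$.

\begin{theorem}\label{thm:dynamic}
Let $\cP$ be admissible and solvable, let $s\ge|R|+|\cP|$, and let $X,\mu,E,a$ be as in Proposition \ref{prop:corr}. Put $z_\emptyset=a$. There are points $z_v\in X$ for $v\in\cV$, real numbers $b_n\to\infty$ and $t>0$ such that
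\begin{enumerate}
\item[(i)] $T^{cb_n}z_v\to z_{vc}$ whenever $vc\in\cV$, and
\item[(ii)] $T^ta\in E$, and $T^tz_w\in E$ for all $w\in\cP$.
\end{enumerate}
\end{theorem}

\begin{proof}
Mark $X$ with $e_X=\pi(a)$, and apply Theorem \ref{thm:dilation} to the homomorphism $\varphi\colon F\to\Q^\times$ attached to $\cP$. Represent $(Y,\nu,T)$ by a continuous flow on a compact metric space. After taking the product with $Z(Y)$, we may assume that $\pi\colon Y\to Z(Y)$ is continuous. Let $(x_d)$ solve \eqref{eq:system}, and define
\[
z_v(y)=\xi(S_{x_v}y)\quad\text{for }v\in\cV,\qquad z_\emptyset(y)=a.
\]
For $v\in\cV$ the point $z_v(y)$ has law $\mu$, and $\varphi(x_v)=\bar v/c_1$. Therefore
\begin{equation}\label{eq:equiv}
z_v(T^uy)=T^{u\bar v/c_1}z_v(y).
\end{equation}
If $v$ is non-empty and $vc\in\cV$ has last ratio $d=1+c/\bar v$, we obtain
\begin{equation}\label{eq:step}
z_v(T^{(d-1)\beta}y)=T^{c\beta/c_1}z_v(y),\qquad z_v(S_{x_d}y)=z_{vc}(y).
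\end{equation}

All limits of measures below are weak$^*$ limits along subsequences. When a coordinate has the same marginal in all the approximating measures, convergence also holds for bounded measurable functions of that coordinate, by approximation in $L^1$.

\medskip
\underline{Claim 1:} For almost every $y$, the points $z_v(y)$ satisfy (i) for some $b_n\to\infty$.

\medskip
On $Y\times X\times Y^R$ consider
\begin{align*}
\theta&=\lim\frac1N\int_{\Psi_N}\int_Y\delta_{(y,\ T^\beta a,\ (T^{(d-1)\beta}y)_{d\in R})}\,d\nu(y)\,d\beta,\\
\theta'&=\lim\frac1N\int_0^N\int_Y\delta_{(y,\ T^h\xi(y),\ (T^{(d-1)h}S_{x_d}y)_{d\in R})}\,d\nu(y)\,dh.
\end{align*}
We check that both are planar joinings for the linear maps $u$, $\beta$ and $u+(d-1)\beta$, $d\in R$, of the variable $(u,\beta)\in\R^2$. These maps are pairwise independent, and both measures have the right marginals. The averages make both measures invariant in the direction $(0,1)$. The invariance of $\nu$ makes $\theta$ invariant in the direction $(1,0)$. It also makes $\theta'$ invariant in the direction $(1,1)$, since $S_{x_d}T^u=T^{du}S_{x_d}$.

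For the condition on supports, the orbit of $e_Y$ is dense in $Z(Y)$ and all induced maps are continuous. It is thus enough to consider $\pi(y)=T^ue_Y$. The point in the definition of $\theta$ then projects to the orbit point with parameter $(u,\beta)$. The point in the definition of $\theta'$ projects to
\[
\big(T^ue_Y,\ T^{u+h}e_X,\ (T^{du+(d-1)h}e_Y)_d\big),
\]
which is the orbit point with parameter $(u,u+h)$. Proposition \ref{prop:unique} gives $\theta=\theta'$.

Fix $M\in\N$ and sets $(O_v)_{v\in\cV}$ from a countable base of $X$. Let $U$ be the set of $y$ such that $z_v(y)\in O_v$ for all $v\in\cV$, but no $\beta>M$ satisfies
\[
T^{c\beta/c_1}z_v(y)\in O_{vc}\qquad\text{for all }vc\in\cV.
\]
This set is measurable, as it suffices to test rational $\beta$. For $d\in R$, let $V_d$ be the set of $y$ such that $z_v(y)\in O_{vc}$ whenever $v$ is non-empty and $vc\in\cV$ has last ratio $d$. Put $V=O_{(c_1)}\times\prod_dV_d$.

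By the first identity in \eqref{eq:step}, the measures approximating $\theta$ give no mass to $U\times V$ when $N>M$. Since $O_{(c_1)}$ is open, $\theta(U\times V)=0$. By the second identity, $(\xi(y),(S_{x_d}y)_d)\in V$ for almost every $y\in U$. As $T^{(d-1)h}S_{x_d}=S_{x_d}T^{(1-1/d)h}$, it follows that
\[
0=\theta'(U\times V)\ge\liminf_{N\to\infty}\frac1N\int_0^N\nu\Big(U\cap T^{-h}U\cap\bigcap_{d\in R}T^{-(1-1/d)h}U\Big)\,dh.
\]
Lemma \ref{lem:sz} forces $\nu(U)=0$. There are only countably many such sets $U$, and every $y$ outside their union satisfies (i), with $b_n=\beta_n/c_1$. This proves the claim.

\medskip
\underline{Claim 2:} For some $t>0$, condition (ii) holds for a set of $y$ of positive measure.

\medskip
Let $\mathcal N=\{\bar w/c_1:w\in\cP\}$. By \eqref{eq:system}, for $w\in\cP$ the function $z_w$ depends only on $n=\bar w/c_1$. Denote it by $\zeta_n$, and put $\zeta_0=a$. This is the only place where the equations are used. On $X^{\mathcal N\cup\{0\}}$ consider
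\[
\lambda=\lim\frac1N\int_{\Psi_N}\int_Y\delta_{(T^t\zeta_n(y))_n}\,d\nu(y)\,dt,\qquad
\lambda'=\lim\frac1N\int_0^N\int_X\delta_{(T^{nu}x)_n}\,d\mu(x)\,du.
\]
Both are planar joinings for the pairwise independent maps $(t,u)\mapsto t+nu$. For $\lambda$, the invariance in $u$ is \eqref{eq:equiv}, and when $\pi(y)=T^ue_Y$ the point $T^t\zeta_n(y)$ projects to $T^{t+nu}e_X$. For $\lambda'$, use the invariance of $\mu$ and the density of the orbit of $e_X$.

Hence $\lambda=\lambda'$. By Lemma \ref{lem:sz}, this measure gives positive mass to the open set $E^{\mathcal N\cup\{0\}}$. So does one of the measures approximating $\lambda$, which proves the claim. Any $y$ satisfying both claims gives the theorem.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

This section is independent of Sections \ref{sec:prelim}--\ref{sec:planar}. Let $\cP$ be admissible and let $\Lambda\le\Q^\times$ be generated by $R$. Fix a finite abelian group $H$, a homomorphism $\chi\colon\Lambda\to H$, a finite group $Q$ and a surjective homomorphism $\varpi\colon Q\to H$.

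\begin{theorem}\label{thm:obstruction}
For every $0<\eps<1$ there is $A\subset\N$ of lower density at least $(1-\eps)|H|/|Q|$ with the following property. If $t\in\Z$ and an infinite $B\subset\N$ satisfy $w(B)\subset A-t$ for all $w\in\cP$, then \eqref{eq:system} has a solution in $Q$ with $\varpi(x_d)=\chi(d)$ for all $d\in R$.
\end{theorem}

\subsection{Construction of the set}

Let $\mathcal O\subset\Q$ be the ring generated by $\Lambda$. Let $\cG$ be the group of affine maps $\gamma(z)=\lambda z+\tau$ with $\lambda\in\Lambda$ and $\tau\in\mathcal O$, and write $\chi(\gamma)=\chi(\lambda)$. This group is countable and solvable, hence amenable. It acts on $\F_q$ for all large primes $q$.

\begin{lemma}\label{lem:marker}
Let $\cK\subset\cG$ be finite and non-empty, and let $\eta>0$. For every large prime $q$ there is $h\colon\F_q\to H$ such that at least $(1-\eta)q$ points $z$ satisfy
\begin{equation}\label{eq:good}
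h(\gamma z)=\chi(\gamma)h(z)\qquad\text{for all }\gamma\in\cK.
\end{equation}
\end{lemma}

\begin{proof}
Choose a finite non-empty $\Phi\subset\cG$ with $|\Phi\gamma\triangle\Phi|\le\eta|\Phi|/(2|\cK|)$ for all $\gamma\in\cK$. Order $\F_q$ uniformly at random. For each $z$, choose $\phi_z\in\Phi$ such that $\phi_z(z)$ is the first point of $\Phi z$, and put $h(z)=\chi(\phi_z)^{-1}$.

Distinct affine maps of $\F_q$ agree in at most one point. So for large $q$, the map $\phi\mapsto\phi(z)$ is injective on $\Phi\cup\Phi\cK$ for all but a bounded number of $z$. Fix such a $z$ and $\gamma\in\cK$. With probability at least $1-\eta/(2|\cK|)$, the first point of $(\Phi\cup\Phi\gamma)z$ lies in $(\Phi\cap\Phi\gamma)z$. In that case $\phi_{\gamma z}\gamma=\phi_z$, and hence $h(\gamma z)=\chi(\gamma)h(z)$. The expected number of points violating \eqref{eq:good} is therefore at most $\eta q/2+O(1)$.
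\end{proof}

Choose finite sets $\cK_1\subset\cK_2\subset\cdots$ with union $\cG$. Let $q_j$ and $h_j$ be given by the lemma for $\cK_j$ and $\eta=\eps2^{-j}$. We regard $h_j$ as a function on the compact ring $K=\prod_j\F_{q_j}$, into which $\mathcal O$ maps diagonally. An integer is \emph{$j$-good} if its residue modulo $q_j$ satisfies \eqref{eq:good} for $h_j$ and $\cK_j$.

Fix a map $\sigma\colon H\to Q$ with $\varpi\circ\sigma=\mathrm{id}$. For $z\in K$ define
\[
\Delta_j(z)=\sigma\big(h_j(z)^{-1}h_{j+1}(z)\big),\qquad
u_J(z)=\sigma(h_1(z))\,\Delta_1(z)\cdots\Delta_{J-1}(z)\,\sigma(h_J(z))^{-1}.
\]
By telescoping, $u_J$ takes values in $\ker\varpi$. We can therefore choose $\kappa_J\in\ker\varpi$ such that the periodic set
\[
A_J=\{n\in\N: n\text{ is }j\text{-good for all }j\le J,\ \ u_J(n)=\kappa_J\}
\]
has density at least $(1-\eps)|H|/|Q|$. Choose integers $N_J\ge J\sum_{i\le J}(i+q_1\cdots q_i)$ with $N_{J+1}>N_J+J$, and put
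\[
I_J=[N_J+J,\,N_{J+1}),\qquad A=\bigcup_{J\ge1}(A_J\cap I_J).
\]
The gaps and incomplete periods below $N_{J+1}$ have total length $o(N_J)$. So $A$ has the required lower density.

\subsection{Extracting a solution}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Suppose that $w(B)\subset A-t$ for all $w\in\cP$. Divide every form by $c_1$ and replace $B$ by $c_1B$. The ratios and the sets $w(B)$ do not change. Now the first coefficient is $1$, all coefficients lie in $\mathcal O$, and all partial sums lie in $\Lambda$. Passing to a subset, we may assume that the elements of $B$ converge in $K$ to a point $g$.

We choose $j_1,\beta_1,j_2,\beta_2,\dots$ in this order, with $j_m\in\N$ and $\beta_m\in B$ both increasing. Given the earlier terms, let $\mathcal T_m$ be the finite set of numbers $t+\sum_{i<m}e_i\beta_i$, where each $e_i$ is zero or a coefficient of a form in $\cP$. We require:
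\begin{enumerate}
\item[(1)] $\cK_{j_m}$ contains the inverse of $z\mapsto\alpha z+\tau$ for every partial sum $\alpha$ and every $\tau\in\mathcal T_m$;
\item[(2)] $\beta_m\equiv g\pmod{q_j}$ for all $j\le j_m$;
\item[(3)] $A\cap(\beta_m+\mathcal T_m)\subset I_{J_m}$ for a single $J_m\ge j_m$.
\end{enumerate}
The first condition holds when $j_m$ is large. The other two then hold when $\beta_m$ is large, because the gaps between the intervals $I_J$ tend to infinity.

Take $w\in\cP$ and evaluate it on terms of this sequence, the largest being $\beta_M$. We get
\[
n=t+\beta_M+\sum_{m<M}e_m\beta_m\in A,
\]
where $e_m=0$ if $\beta_m$ is not used. By (3), $n\in A_J$ with $J=J_M\ge j_M$. Put
\[
\alpha_m=1+\sum_{m\le i<M}e_i,\qquad \tau_m=t+\sum_{i<m}e_i\beta_i,\qquad \delta_m=\alpha_m/\alpha_{m+1}.
\]
Thus $\alpha_M=1$ and $\alpha_1=\bar w$. The number $\delta_m$ equals $1$ when $\beta_m$ is not used. As $m$ decreases through the used indices below $M$, it runs through the ratios $d_1,\dots,d_{r-1}$ of $w$. We compute $u_J(n)$ by splitting the levels $j$ into ranges.

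If $j\le j_1$, then $n\equiv t+\bar wg\pmod{q_j}$ by (2). So $h_j(n)$ depends only on $\bar w$.

If $j_M\le j\le J$, then $n=\beta_M+\tau_M$ is $j$-good, and (1) gives $h_j(n)=h_j(\beta_M)$.

If $m<M$ and $j_m\le j\le j_{m+1}$, then (2) gives
\[
n\equiv\tau_m+e_m\beta_m+\alpha_{m+1}g=\tau_m+\alpha_{m+1}\big(g+(\delta_m-1)\beta_m\big)\pmod{q_j}.
\]
Since $n$ is $j$-good, (1) yields $h_j(n)=\chi(\alpha_{m+1})\,h_j(g+(\delta_m-1)\beta_m)$. The factor $\chi(\alpha_{m+1})$ cancels in $\Delta_j(n)$. Hence, with products taken in increasing order,
\begin{equation}\label{eq:block}
\prod_{j_m\le j<j_{m+1}}\Delta_j(n)=\Pi_m(\delta_m),\qquad\text{where }\ 
\Pi_m(d)=\prod_{j_m\le j<j_{m+1}}\Delta_j\big(g+(d-1)\beta_m\big).
\end{equation}
The essential point is that this block depends on the form only through the ratio $\delta_m$.

Put $G_m=\Pi_1(1)\cdots\Pi_{m-1}(1)$ and $P_m(d)=G_m\Pi_m(d)G_{m+1}^{-1}$, so that $G_1=1$ and $P_m(1)=1$. Combining the three ranges and telescoping, we obtain
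\begin{equation}\label{eq:factor}
\kappa_{J_M}=u_J(n)=\ell(\bar w)\cdot P_1(\delta_1)\cdots P_{M-1}(\delta_{M-1})\cdot\rho(M),
\end{equation}
where $\ell(\bar w)\in Q$ depends only on $\bar w$, and $\rho(M)\in Q$ depends only on $M$.

Next we find the image of $P_m(\delta_m)$ in $H$. For every $m\le M$ we have $n\equiv\tau_m+\alpha_mg\pmod{q_{j_m}}$, and so $h_{j_m}(n)=\chi(\alpha_m)h_{j_m}(g)$. By \eqref{eq:block},
\[
\varpi(\Pi_m(\delta_m))=h_{j_m}(n)^{-1}h_{j_{m+1}}(n)=\chi(\delta_m)^{-1}\,\varpi(\Pi_m(1)).
\]
As $H$ is abelian, it follows that
\begin{equation}\label{eq:image}
\varpi(P_m(\delta_m))=\chi(\delta_m)^{-1}.
\end{equation}

Since $Q$ is finite, there are elements $(x_d)_{d\in R}$ of $Q$ and an infinite set $\mathcal I\subset\N$ such that $P_m(d)=x_d^{-1}$ for all $m\in\mathcal I$ and $d\in R$. Fix a large $M\in\mathcal I$, and evaluate each form of $\cP$ on indices from $\mathcal I$, the largest being $M$. Every $d\in R$ occurs as some $\delta_m$, so \eqref{eq:image} gives $\varpi(x_d)=\chi(d)$. Finally, \eqref{eq:factor} becomes
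\[
\kappa_{J_M}=\ell(\bar w)\,x_{d_{r-1}}^{-1}\cdots x_{d_1}^{-1}\,\rho(M)=\ell(\bar w)\,x_w^{-1}\,\rho(M).
\]
Thus $x_w$ depends only on $\bar w$, which is \eqref{eq:system}.
\end{proof}

\section{Proof of the combinatorial results}\label{sec:proofs}

\subsection{General patterns}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $d^*(A)>0$. Passing to a subset, we may assume that $A$ lies in one residue class modulo $c_1$. We may also assume that some $w_0\in\cP$ has $\bar w_0=c_1$, since otherwise adding the form $(c_1)$ creates no new equation. Let $L$ be the largest value of $|c_1|+\dots+|c_r|$ on $\cP$, and put $\eps=(L+2)^{-2}$. Apply Proposition \ref{prop:corr} with $s=|R|+|\cP|$, and then Theorem \ref{thm:dynamic}.

We select an infinite set $B$ of terms of $(b_n)$, in increasing order and with all terms and gaps larger than $1$. We maintain the following property: for every $(c_1,\dots,c_r)\in\cP$, every $0\le i\le r$ and all selected $b^{(i+1)}>\dots>b^{(r)}$,
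\[
T^{\,t+c_{i+1}b^{(i+1)}+\dots+c_rb^{(r)}}z_{(c_1,\dots,c_i)}\in E.
\]
Before any term is selected, this is (ii). A new term $b$ can only play the role of $b^{(i+1)}$. By (i), $T^{c_{i+1}b_n}z_{(c_1,\dots,c_i)}\to z_{(c_1,\dots,c_{i+1})}$. As $E$ is open, the finitely many new conditions follow from the old ones for $b=b_n$ with $n$ large.

The case $i=0$ says that every element of $t+w(B)$ is within $\eps$ of $A$. By (ii), so is $t$.

It remains to pass to integers. Refine $B$ so that any two of its elements are within $\eps$ of each other modulo $c_1$, and let $b\in B$. Every element of $w_0(B)$ is within $L\eps$ of $c_1b$ modulo $c_1$. It is also within $2\eps$ of $A-A\subset c_1\Z$. Hence $b$ is within $(L+2)\eps$ of an integer. Replace $t$ and the elements of $B$ by the nearest integers. Each element of $t+w(B)$ becomes an integer whose distance to $A$ is at most $(2+L(L+2))\eps<1$, so it belongs to $A$.

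(b) Let $N\le F$ be normal of finite index. Put $Q=F/N$ and $H=\Lambda/\varphi(N)$, with the natural maps $\chi$ and $\varpi$. The set from Theorem \ref{thm:obstruction} has positive density, so one of its shifts contains the pattern. This gives a solution of \eqref{eq:system} in $Q$ with $\varpi(x_d)=\chi(d)$. A representative of $x_d$ in $F$ has image in $d\,\varphi(N)$. Multiplying it by an element of $N$ makes the image equal to $d$.
\end{proof}

\subsection{Prescribed coefficients}

For a prime $\ell$, let $Q_\ell$ be the group of upper unitriangular $3\times3$ matrices over $\F_\ell$. Let $\varpi\colon Q_\ell\to\F_\ell^2$ record the two entries just above the diagonal. Two elements of $Q_\ell$ commute if and only if their images are linearly dependent. We write $v_p$ for the $p$-adic valuation.

\begin{proof}[Proof of Theorem \ref{thm:example}]
The forms $(1,1,4)$ and $(1,2,3)$ have partial sums $1,2,6$ and $1,3,6$. So \eqref{eq:system} reads $x_2x_3=x_3x_2$. Take $Q=Q_2$ and $\chi=(v_2,v_3)\bmod2$. The vectors $\chi(2)$ and $\chi(3)$ are independent, so the equation has no solution above them. Since $|H|/|Q|=\frac12$, Theorem \ref{thm:obstruction} gives the result.
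\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digits}]
Let $\cP_k$ consist of the forms $(1,c_2,\dots,c_r)$ with $r\le k$ and $c_i\in C$. It is admissible, and its ratios have the shape $(n+c)/n$ with $n\in\N$ and $c\in C$.

Suppose that $C\subset\{1,m,m^2,\dots\}$, where we may take $m\ge2$. Consider the free group on letters $z$ and $y_n$, for $n\in\N$ not divisible by $m$. Map it to $\Q^\times$ by $z\mapsto m$ and $y_n\mapsto n$. Define $\gamma_{m^jn}=z^jy_n$ for $m\nmid n$. For every $n\in\N$, the element $\gamma_n$ maps to $n$ and $\gamma_{mn}=z\gamma_n$. Put
\[
x_{(n+c)/n}=\gamma_n^{-1}\gamma_{n+c}.
\]
This is well defined: if $c/n=c'/n'$ with $c\le c'$ in $C$, then $(n',c')=(m^jn,m^jc)$ for some $j$, and the powers of $z$ cancel. By telescoping, $x_w=\gamma_1^{-1}\gamma_{\bar w}$. So $\cP_k$ is solvable, and Theorem \ref{thm:main}(a) applies.

Conversely, suppose that the elements of $C$ are not powers of a single integer. Then $C$ contains multiplicatively independent numbers $c$ and $c'$. Choose primes $p,p'$ such that $v_p(c)v_{p'}(c')-v_{p'}(c)v_p(c')\ne0$, and a prime $\ell$ not dividing this integer. Let $\chi=(v_p,v_{p'})\bmod\ell$ and $k=cc'$.

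If $\cP_k$ were density regular, Theorem \ref{thm:obstruction} would give a solution $(x_d)$ in $Q_\ell$. For $n\le k$, let $\gamma_n=x_w$, where $w$ consists of $n$ ones. Then $\gamma_1=1$, $\gamma_{n+1}=\gamma_nx_{(n+1)/n}$ and $\varpi(\gamma_n)=\chi(n)$. The form consisting of $cn$ ones followed by $c$ has sum $c(n+1)$ and last ratio $(n+1)/n$. Hence \eqref{eq:system} gives
\[
\gamma_{c(n+1)}=\gamma_{cn}\,x_{(n+1)/n}\qquad\text{whenever }c(n+1)\le k.
\]
By induction, $\gamma_{cn}=\gamma_c\gamma_n$ for $cn\le k$, and the same holds for $c'$. Therefore $\gamma_c\gamma_{c'}=\gamma_{cc'}=\gamma_{c'}\gamma_c$. This is impossible, because $\chi(c)$ and $\chi(c')$ are linearly independent.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AJS} E. Ackelsberg, A. Jamneshan and O. Shalom. Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups. arXiv:2611.09333, 2026.
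\bibitem{BLM} V. Bergelson, A. Leibman and C. G. Moreira. From discrete- to continuous-time ergodic theorems. \emph{Ergodic Theory Dynam. Systems} 32, 2012.
\bibitem{CK} T. Coulbois and A. Khelif. Equations in free groups are not finitely approximable. \emph{Proc. Amer. Math. Soc.} 127, 1999.
\bibitem{FM} J. Feldman and C. C. Moore. Ergodic equivalence relations, cohomology, and von Neumann algebras I. \emph{Trans. Amer. Math. Soc.} 234, 1977.
\bibitem{Fu} H. Furstenberg. Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions. \emph{J. Analyse Math.} 31, 1977.
\bibitem{He} F. Hern\'andez. Infinite linear patterns in sets of positive density. Preprint, 2025.
\bibitem{HR} F. Hern\'andez and T. Radi\'c. Infinite prime sumsets in structured and $U^k(\Phi)$-uniform sets. arXiv:2609.20522, 2026.
\bibitem{Hi} N. Hindman. Finite sums from sequences within cells of a partition of $N$. \emph{J. Combin. Theory Ser. A} 17, 1974.
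\bibitem{HK05} B. Host and B. Kra. Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math.} 161, 2005.
\bibitem{HK09} B. Host and B. Kra. Uniformity seminorms on $\ell^\infty$ and applications. \emph{J. Anal. Math.} 108, 2009.
\bibitem{HKbook} B. Host and B. Kra. \emph{Nilpotent structures in ergodic theory}. American Mathematical Society, 2018.
\bibitem{HKM} B. Host, B. Kra and A. Maass. Nilsequences and a structure theorem for topological dynamical systems. \emph{Adv. Math.} 224, 2010.
\bibitem{Ko} I. Kousek. Asymmetric infinite sumsets in large sets of integers. Preprint, 2025.
\bibitem{BBt} B. Kra, J. Moreira, F. K. Richter and D. Robertson. A proof of Erd\H{o}s's $B+B+t$ conjecture. \emph{Commun. Amer. Math. Soc.} 4, 2024.
\bibitem{survey} B. Kra, J. Moreira, F. K. Richter and D. Robertson. Problems on infinite sumset configurations in the integers and beyond. arXiv:2311.06197.
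\bibitem{KMRR} B. Kra, J. Moreira, F. K. Richter and D. Robertson. The density finite sums theorem. \emph{Invent. Math.} 243, 2026.
\bibitem{OW} D. Ornstein and B. Weiss. Ergodic theory of amenable group actions I: the Rohlin lemma. \emph{Bull. Amer. Math. Soc.} 2, 1980.
\bibitem{Po} A. Potts. Multiple ergodic averages for flows and an application. \emph{Illinois J. Math.} 55, 2011.
\bibitem{Sz} E. Szemer\'edi. On sets of integers containing no $k$ elements in arithmetic progression. \emph{Acta Arith.} 27, 1975.
\bibitem{Zi} T. Ziegler. Nilfactors of $\R^m$-actions and configurations in sets of positive upper density in $\R^m$. \emph{J. Anal. Math.} 99, 2006.
\end{thebibliography}
}

\end{document}
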